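# Which coadjoint orbits carry a symbol correspondence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcântara and Rios classified the symbol correspondences between irreducible representations and coadjoint orbits of $SU(3)$. We solve the problem for every irreducible representation and every coadjoint orbit of $SU(n)$. A correspondence exists if and only if the partition attached to the orbit is dominated by the partition attached to the highest weight. When one exists, averaging almost any coherent state over the stabilizer of a point of the orbit gives a positive one. We also settle existence on the Hermitian symmetric orbits of all compact simple groups. Finally, we determine which weight-space projectors of $SU(3)$ are operator kernels, a question left open by Alcântara and Rios.

## 1. Introduction

Let $G$ be a compact, simply connected, simple Lie group with maximal torus $T$. We use Bourbaki's numbering of the simple roots $\alpha_i$ and fundamental weights $\omega_i$, and write $e_i,f_i$ for Chevalley generators. Let $(\pi,V)$, with $V=V_\lambda$, be the irreducible representation of highest weight $\lambda$. Write $G_\lambda$ for the coadjoint stabilizer of $\lambda$, and $\Pi_\mu$ for the orthogonal projector onto the weight space $\mu$. Put $A^g=\pi(g)A\pi(g)^{-1}$. All invariant measures have mass one.

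Let $G/L$ be a coadjoint orbit. A *symbol correspondence* for $V$ on $G/L$ is an injective, $G$-equivariant linear map $W:\operatorname{End}V\to C^\infty(G/L)$ such that
$$W_{A^\dagger}=\overline{W_A},\qquad \int_{G/L}W_A=\frac{\operatorname{tr}A}{\dim V}.$$
It has the form $W_A(xL)=\operatorname{tr}(AK^x)$ for a unique operator $K$, its *kernel*. It is *mapping-positive* if $K\ge0$. It is *Stratonovich–Weyl* if it is an isometry from the inner product $\operatorname{tr}(A^\dagger B)/\dim V$ to that of $L^2(G/L)$.

### Previous results

- For every $G$, the projector $\Pi_\lambda$ is a kernel on $G/G_\lambda$, and this orbit also carries Stratonovich–Weyl correspondences. This is due to Wildberger [W] and to Figueroa, Gracia-Bondía and Várilly [FGV]; see also Cahen [C]. Pullback gives correspondences whenever $L$ is conjugate to a subgroup of $G_\lambda$.
- Rios and Straume [RS] classified all correspondences for $SU(2)$. Abgaryan, Khvedelidze and Torosyan [AKT] studied the Stratonovich–Weyl kernels of the defining representation of $SU(n)$ on flag manifolds.
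- Alcântara and Rios [AR1] classified all correspondences for $SU(3)$. On $\mathbb{CP}^2$ they exist exactly for the representations $(p,0)$ and $(0,p)$, with moduli space $(\mathbb R^\times)^p$. On $SU(3)/T$ they always exist, and the moduli space is a product of noncompact Stiefel manifolds. The sequel [AR2] treats asymptotics and comments on extensions to other groups.
- The highest and lowest weight projectors are kernels on $SU(3)/T$. Which other projectors are kernels is left open in [AR1, §5.3].

For $SU(3)$, any two coadjoint stabilizers are comparable under inclusion, up to conjugacy. This fails for $SU(n)$ with $n\ge4$, and inclusion turns out to be the wrong criterion for existence.

### New results

The *type* of a coadjoint orbit of $SU(n)$ is the partition $\sigma$ of $n$ formed by its eigenvalue multiplicities. Thus $L=S(U(\sigma_1)\times U(\sigma_2)\times\cdots)$. The *type* of a highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge 0)$ is the partition $\tau$ formed by the multiplicities of its entries. The dominance relation $\sigma\trianglelefteq\tau$ means $\sigma_1+\dots+\sigma_j\le\tau_1+\dots+\tau_j$ for all $j$.

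For any $G$, put $M=G_\lambda$. For $g\in G$ define
$$K_g=\int_L\Pi_\lambda^{\,lg}\,dl,\qquad (R_gf)(xL)=\int_Lf(xlgM)\,dl .$$
The operator $K_g$ is an averaged coherent state. The map $R_g:L^2(G/M)\to L^2(G/L)$ is the Radon transform attached to the double coset $LgM$.

**Theorem 1.** *Let $G=SU(n)$, let the orbit $G/L$ have type $\sigma$, and let $\lambda$ have type $\tau$. The following are equivalent.*

- (a) *$\sigma\trianglelefteq\tau$.*
- (b) *$V_\lambda$ has a symbol correspondence on $G/L$.*
- (c) *$V_\lambda$ has a Stratonovich–Weyl correspondence on $G/L$.*
- (d) *For almost every $g$, the operator $K_g$ is the kernel of a mapping-positive correspondence on $G/L$.*
- (e) *For almost every $g$, the transform $R_g$ is injective.*

*When these hold, the space of all correspondences is the product (2) of Stiefel manifolds below.*

For example, every $\operatorname{Sym}^p\mathbb C^4$ has a correspondence on $\operatorname{Gr}_2(\mathbb C^4)$, although neither stabilizer is conjugate to a subgroup of the other.

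For other groups we need some notation. Let $\mathbf G$ be the complexification of $G$, with Lie algebra $\mathfrak g$. Choose a parabolic subgroup with Levi factor $L_{\mathbb C}$, and let $\mathfrak u$ be the nilradical of its Lie algebra. Then $\mathcal N_L=\operatorname{Ad}(\mathbf G)\mathfrak u$ is the closure of a nilpotent orbit, the Richardson orbit, and it depends only on $L$ [CM, §7.1]. Call $M$ *good* if $\mathcal N_M$ is normal and the moment map $T^*(\mathbf G/Q)\to\mathcal N_M$ is birational for some parabolic $Q$ with Levi factor $M_{\mathbb C}$.

**Theorem 2.** *Let $G$ be any compact, simply connected, simple group, and let $\lambda\ne0$.*

- (a) *If $M=G_\lambda$ is good and $\mathcal N_M\subseteq\mathcal N_L$, then for almost every $g$ the transform $R_g$ is injective and $K_g$ is a kernel on $G/L$.*
- (b) *Suppose that $G$ is not of type $A$ and that $G/L$ is a Hermitian symmetric orbit of positive dimension. Then $V_\lambda$ has a correspondence on $G/L$ if and only if $G_\lambda$ is conjugate to $L$.*
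- (c) *For $G=\operatorname{Spin}(7)$, goodness cannot be dropped from (a), and the inclusion in (a) is not necessary for existence. Moreover, existence does not depend only on the pair $(G_\lambda,L)$.*

Part (c) shows that no criterion in terms of stabilizers alone, such as Theorem 1, can hold for all compact groups.

For the last theorem, put
$$t_k(a,c)=\frac1{k!}\sum_{r=0}^k(-1)^r\binom kr\binom cr\binom a{k-r}.$$

**Theorem 3.** *Consider kernels on the full flag manifold $G/T$.*

- (a) *Let $G=SU(n)$ with $n\ge3$, and let $V$ be $\operatorname{Sym}^p\mathbb C^n$ or its dual, with $p\ge1$. For a weight $\mu$ of $V$, the projector $\Pi_\mu$ is a kernel if and only if $\mu\ne0$.*
- (b) *Let $G=SU(3)$ and $\lambda=p\omega_1+q\omega_2$ with $p,q\ge1$. Then $\Pi_\mu$ is a kernel if and only if $\mu$ is Weyl-conjugate to one of the following:*
  - *$\lambda-c\alpha_1$, where $0\le c\le p$ and $t_k(p-c,c)\ne0$ for all $1\le k\le\min(p,q)$;*
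  - *$\lambda-c\alpha_2$, where $0\le c\le q$ and $t_k(q-c,c)\ne0$ for all $1\le k\le\min(p,q)$.*

This covers every weight-space projector of every nontrivial irreducible representation of $SU(3)$. We do not classify projectors onto lines inside weight spaces of higher dimension.

## 2. Reduction to multiplicities

This section is a routine extension of [AR1].

A Hermitian, $L$-fixed operator $K$ of trace one defines a map $W$ satisfying all the axioms except possibly injectivity. That map is injective exactly when the conjugates $K^x$ span $\operatorname{End}V$. In this case we call $K$ *cyclic*.

The operator $\Pi_\lambda=v_\lambda\otimes v_\lambda^*$ is cyclic [W, FGV]. Indeed, it is a highest weight vector tensored with a lowest weight vector. The raising operators generate $v_\lambda\otimes V^*$ from it, and the lowering operators then generate $V\otimes V^*$.

For an irreducible $G$-module $U$, let $m(U)$ be its multiplicity in $\operatorname{End}V$. By [PRV],
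$$m(U)=\dim\{u\in U^T:\ e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}u=0\text{ for all }i\}.\tag{1}$$
By Frobenius reciprocity, the multiplicity of $U$ in $C^\infty(G/L)$ is $d(U)=\dim U^L$. Let $\operatorname{St}_m(\mathbb K^d)$ denote the set of $d\times m$ matrices of rank $m$ over $\mathbb K$.

**Proposition 4.** *A correspondence exists if and only if $m(U)\le d(U)$ for all $U$. In that case a Stratonovich–Weyl correspondence exists, and the space of all correspondences is*
$$\prod_{U\cong U^*}\operatorname{St}_{m(U)}(\mathbb R^{d(U)})\ \times\prod_{\{U,U^*\},\ U\not\cong U^*}\operatorname{St}_{m(U)}(\mathbb C^{d(U)}),\tag{2}$$
*where $U$ runs over the nontrivial constituents of $\operatorname{End}V$.*

*Proof.* A correspondence is the complexification of an injective real $G$-map from Hermitian operators to real functions. The trivial module occurs once on each side, and the normalization axiom says precisely that $W_{\mathrm{id}}=1$.

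The centre of $G$ acts trivially on $\operatorname{End}V$. The Frobenius–Schur sign of a self-dual module is given by the action of a central element, so all self-dual constituents are of real type. The real irreducible constituents are therefore of two kinds: real forms of self-dual modules $U$, with commutant $\mathbb R$, and realifications of the other modules $U$, with commutant $\mathbb C$. In both cases the multiplicities on the two sides are $m(U)$ and $d(U)$.

Schur's lemma now gives the criterion and (2). In orthonormal bases of the multiplicity spaces, matrices with orthonormal columns give isometries. ∎

## 3. Generic Radon transforms: proof of Theorem 2(a)

We use the following theorem of Borho and Kraft [BK]; see also McGovern [McG].

> If $M$ is good, every irreducible module $U$ occurs in the coordinate ring $\mathbb C[\mathcal N_M]$ with multiplicity $\dim U^M$.

Following an idea of Kostant [Ko], we compare the values of equivariant polynomial maps at nilpotent and semisimple elements. Let $P_L$ denote the orthogonal projection onto $L$-fixed vectors.

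**Lemma 5.** *Assume that $M$ is good and $\mathcal N_M\subseteq\mathcal N_L$. For each irreducible $U$, the map $U^M\to U^L$, $w\mapsto P_L(gw)$, is injective for almost every $g\in G$.*

*Proof.* Put $r=\dim U^M=\dim (U^*)^M$, and assume $r>0$. By the quoted theorem, the equivariant polynomial maps $\mathcal N_M\to U$ form a space of dimension $r$. By complete reducibility, a basis of this space extends to equivariant polynomial maps
$$F_1,\dots,F_r:\mathfrak g\to U.$$
Let $z$ lie in the dense orbit of $\mathcal N_M$. An equivariant map vanishing at $z$ vanishes on $\mathcal N_M$, so $F_1(z),\dots,F_r(z)$ are linearly independent.

Fix a $G$-invariant inner product on $U$, linear in the second variable. By continuity,
$$\det\big(\langle F_i(x),F_j(y)\rangle\big)_{i,j}\ne0\quad\text{for all }x,y\text{ near }z.\tag{3}$$

Let $\xi$ be an element of the Lie algebra of $G$ with stabilizer $L$. For $t\ne0$, the operator $\operatorname{ad}(t\xi)$ is invertible on $\mathfrak u$. Hence $\operatorname{Ad}(\exp\mathfrak u)(t\xi)=t\xi+\mathfrak u$. Letting $t\to0$ shows that every point of $\mathcal N_L=\operatorname{Ad}(\mathbf G)\mathfrak u$ is a limit of $\mathbf G$-conjugates of multiples of $\xi$. The same holds for $\mathcal N_M$ and an element $\eta$ with stabilizer $M$.

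The point $z$ lies in both varieties. So (3) holds for some
$$x=\operatorname{Ad}(a)(t\xi),\qquad y=\operatorname{Ad}(b)(t'\eta),\qquad a,b\in\mathbf G.$$
By equivariance, $u_i=F_i(t\xi)$ lies in $U^L$ and $w_j=F_j(t'\eta)$ lies in $U^M$. By the polar decomposition of $\mathbf G$, the adjoint of the action of $a$ on $U$ is the action of an element $a^*\in\mathbf G$. Thus the holomorphic function
$$D(g)=\det\big(\langle u_i,gw_j\rangle\big)_{i,j}$$
on $\mathbf G$ is nonzero at $a^*b$.

Since $G$ is a real form of the connected group $\mathbf G$, the restriction $D|_G$ is a nonzero real-analytic function. Its zero set has measure zero. If $g\in G$ and $D(g)\ne0$, the vectors $P_L(gw_1),\dots,P_L(gw_r)$ are independent, because $\langle u_i,gw_j\rangle=\langle u_i,P_L(gw_j)\rangle$. As $\dim U^M=r$, the lemma follows. ∎

There are countably many $U$, so almost every $g$ works for all of them at once. Under the Peter–Weyl decomposition
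$$L^2(G/M)=\widehat{\bigoplus_U}\ U^*\otimes U^M,$$
the bounded operator $R_g$ acts on each summand by $\varphi\otimes w\mapsto\varphi\otimes P_L(gw)$. Different summands have orthogonal images. Hence $R_g$ is injective for almost every $g$.

Let $B_A(xM)=\operatorname{tr}(A\Pi_\lambda^x)$. Since $\Pi_\lambda$ is cyclic, $B$ is injective. The operator $K_g$ is positive, $L$-fixed and of trace one, and
$$\operatorname{tr}(AK_g^x)=(R_gB_A)(xL).$$
So $K_g$ is the kernel of a mapping-positive correspondence whenever $R_g$ is injective. This proves Theorem 2(a). ∎

The same $g$ works for all highest weights with stabilizer $M$.

## 4. Proof of Theorem 1

**(a) ⇒ (e).** In $\mathfrak{sl}_n$ we have three standard facts.

- The Richardson orbit of $L$ has Jordan type $\sigma'$, the conjugate partition, and the closure order on nilpotent orbits is dominance [CM, §§6.2, 7.2].
- All nilpotent orbit closures are normal [KP].
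- All the moment maps $T^*(\mathbf G/Q)\to\mathcal N_M$ are birational, since centralizers in $GL_n(\mathbb C)$ are connected.

Thus $M$ is good. Conjugation reverses dominance, so $\sigma\trianglelefteq\tau$ gives $\mathcal N_M\subseteq\mathcal N_L$. Section 3 now gives (e).

**(e) ⇒ (d) ⇒ (b) ⇔ (c).** The first implication was proved at the end of Section 3, and the second is immediate. The equivalence follows from Proposition 4.

**(b) ⇒ (a).** We exhibit one module that obstructs every orbit violating (a). Let
$$U=S_{\tau'}(\mathbb C^n)\otimes{\det}^{-1},$$
where $S_{\tau'}$ is the Schur functor. These modules are familiar from the study of zero weight spaces [G]. The centre of $U(n)$ acts trivially on $U$ and on $\operatorname{End}V$, so we may compute with $U(n)$.

We use Schur functions $s_\kappa$, products of elementary symmetric functions $\mathsf e_\kappa$, and the Hall inner product. Recall from [Ma, I.5–I.7] that $\langle s_{\tau'},\mathsf e_\kappa\rangle$ is the Kostka number $K_{\tau\kappa}$. It vanishes unless $\kappa\trianglelefteq\tau$, and $K_{\tau\tau}=1$.

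First,
$$m(U)=\dim\operatorname{Hom}_{U(n)}\big(V_\lambda\otimes S_{\tau'}(\mathbb C^n),\,V_\lambda\otimes\det\big)=\langle s_{(\lambda+1^n)/\lambda},s_{\tau'}\rangle .$$
The skew diagram $(\lambda+1^n)/\lambda$ consists of the boxes $(i,\lambda_i+1)$. Each run of equal entries of $\lambda$ contributes one column, and different columns have no row in common. The skew Schur function is therefore $\mathsf e_\tau$. Hence $m(U)=K_{\tau\tau}=1$.

Second, $d(U)$ is the multiplicity of $\det\boxtimes\det\boxtimes\cdots$ in the restriction of $S_{\tau'}(\mathbb C^n)$ to $\prod_iU(\sigma_i)$. By the branching rule,
$$d(U)=\langle s_{\tau'},\mathsf e_\sigma\rangle=K_{\tau\sigma}.$$
If (b) holds, Proposition 4 gives $K_{\tau\sigma}\ge1$, so $\sigma\trianglelefteq\tau$.

The description of the moduli space is Proposition 4. ∎

**Corollary 6.** *Let $1\le k\le n/2$. A nontrivial $V_\lambda$ has a correspondence on $\operatorname{Gr}_k(\mathbb C^n)$ if and only if $\lambda=p\omega_j$ or $\lambda=p\omega_{n-j}$, with $p\ge1$ and $1\le j\le k$. The moduli space is then $(\mathbb R^\times)^{\binom{p+j}{j}-1}$.*

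*Proof.* The partitions dominating $(n-k,k)$ are the $(n-j,j)$ with $j\le k$. By the Littlewood–Richardson rule, $\operatorname{End}V_\lambda$ is then the multiplicity-free sum of the modules with highest weights
$$(\kappa_1,\dots,\kappa_j,0,\dots,0,-\kappa_j,\dots,-\kappa_1),\qquad p\ge\kappa_1\ge\dots\ge\kappa_j\ge0.$$
There are $\binom{p+j}j$ of these, all self-dual. The Grassmannian is a symmetric space, so $d(U)\le1$. Now apply (2). ∎

For $n=3$ and $k=1$ this is the pure-quark classification of [AR1].

## 5. Other groups

### Proof of Theorem 2(b)

If $G_\lambda$ is conjugate to $L$, a conjugate of $\Pi_\lambda$ is a kernel.

Conversely, suppose that a correspondence exists. Up to conjugation and a diagram automorphism, $L=G_{\omega_c}$ with $c$ as in the table. By Krämer's table [Kr], the highest weight of every irreducible $U$ with $U^L\ne0$ lies in the lattice $\Lambda$ shown. The last column follows by inspection.

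| $G$ | $c$ | Generators of $\Lambda$ | Simple roots in $\Lambda$ |
|---|---|---|---|
| $B_n\ (n\ge2)$, $D_n\ (n\ge4)$ | $1$ | $2\varepsilon_1,\ \varepsilon_1+\varepsilon_2$ | $\alpha_1$ |
| $C_n\ (n\ge3)$ | $n$ | $2\varepsilon_1,\dots,2\varepsilon_n$ | $\alpha_n$ |
| $D_n\ (n\ge4)$ | $n$ | $\varepsilon_{2i-1}+\varepsilon_{2i}\ \ (2i\le n)$ | $\alpha_n$ if $n$ is even, otherwise none |
| $E_6$ | $1$ | $\omega_1+\omega_6,\ \omega_2$ | none |
| $E_7$ | $7$ | $\omega_1,\ \omega_6,\ 2\omega_7$ | $\alpha_7$ |

Thus every highest weight occurring in $\operatorname{End}V$ lies in $\Lambda$.

By (1), $m(\mathfrak g)$ is the number of indices $i$ with $\langle\lambda,\alpha_i^\vee\rangle\ne0$. The centre of $L$ is one-dimensional, so $d(\mathfrak g)=1$. Hence $\lambda=p\omega_k$ for some $k$ and some $p\ge1$.

Suppose first that $V$ is self-dual. Then $\operatorname{End}V\cong V\otimes V$ contains the highest weight vectors $v_\lambda\otimes v_\lambda$ and $v_\lambda\wedge f_kv_\lambda$. Their weights are $2\lambda$ and $2\lambda-\alpha_k$. So $\alpha_k\in\Lambda$, and the table gives $k=c$.

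Suppose now that $V$ is not self-dual, and let $\lambda^*=-w_0\lambda$ be the highest weight of $V^*$. Then $\lambda+\lambda^*\in\Lambda$. There are two cases.

- In type $D_n$, the integer $n\ge5$ is odd and $k\in\{n-1,n\}$. Here $\lambda+\lambda^*=p(\varepsilon_1+\dots+\varepsilon_{n-1})$, which excludes $c=1$. So $c=n$.
- In type $E_6$, we have $k\in\{1,3,5,6\}$. Since $p(\omega_3+\omega_5)\notin\Lambda$, it follows that $k\in\{1,6\}$.

In both cases $\omega_k$ is $\omega_c$ or $-w_0\omega_c$. Therefore $G_\lambda$ is conjugate to $L$. ∎

### Proof of Theorem 2(c)

In $\operatorname{Spin}(7)$, let $L_2=G_{\omega_2}$ and $L_3=G_{\omega_3}$. Their images in $SO(7)$ are $U(2)\times SO(3)$ and $U(3)$. The two orbits have real dimensions $14$ and $12$, and these are also the complex dimensions of $\mathcal N_{L_2}$ and $\mathcal N_{L_3}$. The nilpotent orbits of $\mathfrak{so}_7$ are totally ordered by closure [CM, §6.2], so $\mathcal N_{L_3}\subsetneq\mathcal N_{L_2}$.

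*The spin module $V_{\omega_3}$ has no correspondence on $G/L_2$.* Its endomorphism algebra contains $\mathbb C^7$, acting by Clifford multiplication, and $\mathbb C^7$ has no nonzero $L_2$-fixed vector. So goodness cannot be dropped.

*The adjoint module $V_{\omega_2}$ has a correspondence on $G/L_3$.* The group $U(3)$ fixes a vector in $\mathbb C^7$, a bivector (the Kähler form), and their nonzero wedge product. Thus the highest weights $\omega_1,\omega_2,2\omega_3$ occur in $C^\infty(G/L_3)$.

The highest weights that occur are closed under addition, since a product of nonzero real-analytic highest weight functions is nonzero. Hence every irreducible $SO(7)$-module occurs. On the other hand,
$$\mathbf{21}\otimes\mathbf{21}=\mathbf1\oplus\mathbf{21}\oplus\mathbf{27}\oplus\mathbf{35}\oplus\mathbf{168}\oplus\mathbf{189}$$
is multiplicity-free, so Proposition 4 applies. The inclusion in Theorem 2(a) is therefore not necessary.

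*For large $p$, the module $V_{p\omega_2}$ has no correspondence on $G/L_3$.* By Weyl's dimension formula, $\dim\operatorname{End}V_{p\omega_2}$ has order $p^{14}$. All its constituents have Casimir eigenvalue $O(p^2)$. By Weyl's law, the eigenfunctions on the $12$-dimensional manifold $G/L_3$ with such eigenvalues span a space of dimension $O(p^{12})$. Since $G_{p\omega_2}=G_{\omega_2}$, existence does not depend only on the stabilizers. ∎

## 6. Weight projectors: proof of Theorem 3

### A divisibility criterion

Realize $V=\operatorname{Sym}^p\mathbb C^n$, with $n\ge2$, as the homogeneous polynomials of degree $p$ in $z_1,\dots,z_n$. For a multi-index $\nu$ with $|\nu|=p$, write $\Pi_\nu$ for the projector onto $\mathbb Cz^\nu$. The weight of $z^\nu$ is zero exactly when all the $\nu_i$ are equal.

Recall the classical decomposition
$$\operatorname{End}V=E_0\oplus\dots\oplus E_p$$
into pairwise inequivalent irreducibles. Here $E_k$ is the image, under $z^\kappa\zeta^\rho\mapsto z^\kappa\partial^\rho$, of the polynomials of bidegree $(k,k)$ in $(z,\zeta)$ killed by $\Delta=\sum_i\partial_{z_i}\partial_{\zeta_i}$. An operator is cyclic exactly when all its components in this decomposition are nonzero.

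Put
$$\ell_a(y)=\sum_{r=0}^a\binom ar\frac{y^r}{r!},\qquad s=y_1+\dots+y_n .$$
Thus $\ell_a(-y)$ is a Laguerre polynomial. Let $Q_k^\nu$ be the homogeneous part of degree $k$ of $\prod_i\ell_{\nu_i}(y_i)$.

**Lemma 7.** *For $0\le k\le p$, the $E_k$-component of $\Pi_\nu$ vanishes if and only if $s$ divides $Q_k^\nu$. For $n=2$ and $\nu=(a,c)$, this is equivalent to $t_k(a,c)=0$.*

*Proof.* Since $\Pi_\nu$ is $T$-fixed, it suffices to pair it with the $T$-fixed elements of $E_k$. These come from polynomials
$$h=\sum_{|\kappa|=k}h_\kappa x^\kappa,\qquad x_i=z_i\zeta_i,\qquad \Delta h=0.$$
We have $\Delta x^\kappa=\sum_i\kappa_i^2\,x^\kappa/x_i$. Under the pairing $(x^\kappa,y^\rho)=(\kappa!)^2\delta_{\kappa\rho}$, the transpose of $\Delta$ is therefore multiplication by $s$. Also,
$$\operatorname{tr}\Big(\Pi_\nu\sum_\kappa h_\kappa z^\kappa\partial^\kappa\Big)=\sum_\kappa h_\kappa\,\kappa!\prod_i\binom{\nu_i}{\kappa_i}=(h,Q_k^\nu).$$
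This vanishes on $\ker\Delta$ exactly when $Q_k^\nu$ is a multiple of $s$.

For $n=2$, divisibility means $Q_k^\nu(1,-1)=0$, and $Q_k^\nu(1,-1)=t_k(a,c)$. ∎

Write $[x^j]$ for the coefficient of $x^j$.

**Lemma 8.** *Let $u(x)=\ell_a(x)$ and $w(x)=\ell_c(-x)$, and write $t_j=t_j(a,c)=[x^j]\,uw$. If $1\le k\le a+c$ and $t_k=0$, then*
$$t_{k-1}\ne0\qquad\text{and}\qquad [x^{k-1}]\,uw'=-\frac{a+c-k+1}{2k}\,t_{k-1}.$$

*Proof.* Let $\theta=x\,d/dx$. Comparing coefficients gives
$$\theta^2u=x(a-\theta)u,\qquad\theta^2w=-x(c-\theta)w.$$
Put $P=uw$, $S=w\,\theta u-u\,\theta w$ and $R=(\theta u)(\theta w)$. Then
$$\begin{aligned}
\theta S&=x\big((a+c)P-\theta P\big),\\
\theta^2P&=x\big((a-c)P-S\big)+2R,\\
2\theta R&=x\big((a-c)\theta P-(a+c)S\big).
\end{aligned}$$
Write $S_j=[x^j]S$. Taking coefficients and eliminating $R$, we obtain for $j\ge1$
$$jS_j=(a+c-j+1)t_{j-1},\tag{4}$$
$$j^3t_j=(a-c)(2j-1)t_{j-1}-(a+c+j)S_{j-1}.\tag{5}$$

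Suppose $t_j=t_{j-1}=0$ with $2\le j\le a+c$. Then (5) gives $S_{j-1}=0$, and (4) gives $t_{j-2}=0$. Descending in this way contradicts $t_0=1$. Hence $t_{k-1}\ne0$.

Finally, $xuw'=(\theta P-S)/2$. Taking the coefficient of $x^k$ and using (4) gives the formula. ∎

### Proof of Theorem 3(a)

Transposition identifies $\operatorname{End}V$ with $\operatorname{End}V^*$ equivariantly and preserves weight projectors. So it suffices to treat $\operatorname{Sym}^p\mathbb C^n$.

We have $Q_0^\nu=1$ and $Q_1^\nu=\sum_i\nu_iy_i$. The latter is divisible by $s$ exactly when the weight is zero. By Lemma 7, it remains to prove the following.

*Claim. If $n\ge3$, $1\le k\le p=|\nu|$, and $s$ divides $Q_k^\nu$, then $k=1$.*

**Step 1: $k\le p-\nu_i$ for every $i$.** By symmetry take $i=n$. Put
$$\bar\nu=(\nu_1,\dots,\nu_{n-1}),\qquad m=|\bar\nu|,\qquad \bar s=y_1+\dots+y_{n-1}.$$
Suppose $k>m$. Substituting $y_n=-\bar s$ in $Q_k^\nu$ gives
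$$0=\sum_{r=k-m}^{k}\binom{\nu_n}{r}\frac{(-\bar s)^r}{r!}\,Q^{\bar\nu}_{k-r}.$$
The first binomial coefficient is nonzero, since $k-m\le\nu_n$. Dividing by $\bar s^{\,k-m}$ shows that $\bar s$ divides $Q_m^{\bar\nu}$. This is impossible, because $Q_m^{\bar\nu}$ is a nonzero monomial and $\bar s$ involves at least two variables.

**Step 2: $n=3$.** Write $\nu=(a,b,c)$ and use the notation of Lemma 8. The hypothesis says that the degree-$k$ part of
$$u(x)\,\ell_b(y)\,w(x+y)$$
is zero. The coefficients of $x^k$ and $x^{k-1}y$ give
$$t_k=0,\qquad b\,t_{k-1}+[x^{k-1}]\,uw'=0.$$
By Step 1, $k\le a+c$. Lemma 8 therefore yields $2kb=a+c-k+1$, that is,
$$(2k+1)b=p-k+1.$$
By symmetry, $a$ and $c$ satisfy the same equation, so $a=b=c$. Substituting $p=3b$ gives $(k-1)(2b+1)=0$. Hence $k=1$.

**Step 3: $n\ge4$.** Setting $y_n=0$ shows that $\bar s$ divides $Q_k^{\bar\nu}$. By Step 1, $k\le|\bar\nu|$. Induction on $n$ gives $k=1$. ∎

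### Proof of Theorem 3(b)

A kernel has trace one, so $\mu$ must have multiplicity one. For $p,q\ge1$, these are exactly the weights on the boundary of the weight hexagon. Each is Weyl-conjugate to some $\lambda-c\alpha_1$ with $0\le c\le p$, or to some $\lambda-c\alpha_2$ with $0\le c\le q$. Cyclicity is invariant under conjugation, and the diagram automorphism exchanges the two cases. So assume $\mu=\lambda-c\alpha_1$.

Let $H\cong U(2)$ be the connected subgroup containing $T$ with roots $\pm\alpha_1$. The vector $v_\lambda$ generates an irreducible $H$-module $V'$ of dimension $p+1$, which contains the weight space $\mu$. Extending operators by zero on $(V')^\perp$, we have
$$\operatorname{End}V\supset\operatorname{End}V'=X_0\oplus\dots\oplus X_p,$$
where $X_j$ has spin $j$ and the centre of $H$ acts trivially. By Lemma 7 for $n=2$, the $H$-module generated by $\Pi_\mu$ is
$$X_J=\bigoplus_{j\in J}X_j,\qquad J=\{0\le j\le p:\ t_j(p-c,c)\ne0\}.$$
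Thus $\Pi_\mu$ is cyclic if and only if every $G$-map from $\operatorname{End}V$ to an irreducible module that vanishes on $X_J$ is zero. Put $r=\min(p,q)$. Since $t_0=1$, we must show that this holds exactly when $\{0,\dots,r\}\subseteq J$.

**Necessity.** Take $U=V_{r\omega_1+r\omega_2}$. For $j\ge0$ and $i=1,2$, the weight $j\alpha_i$ has multiplicity $\max(r+1-j,0)$ in $U$. This has two consequences.

- Both $e_1^{r+1}$ and $e_2^{r+1}$ kill $U^T$, so (1) gives $m(U)=r+1$.
- The $H$-module $X_j$ occurs in $U$ once if $j\le r$, and not at all otherwise.

If $\Pi_\mu$ is cyclic, the restriction map
$$\operatorname{Hom}_G(\operatorname{End}V,U)\to\operatorname{Hom}_H(X_J,U)$$
is injective. Comparing dimensions gives $\{0,\dots,r\}\subseteq J$.

**Sufficiency.** Assume $\{0,\dots,r\}\subseteq J$. If $p\le q$, then $X_J=\operatorname{End}V'$ contains the cyclic operator $\Pi_\lambda$, and we are done.

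Let $p>q$, and put $N=q+1$. Let $\Phi:\operatorname{End}V\to U$ be a $G$-map vanishing on $X_0\oplus\dots\oplus X_q$. For $j\ge N$, the zero weight line of $X_j$ is the image under $f_1^N$ of its line of weight $N\alpha_1$. Since $\Pi_\lambda\in\operatorname{End}V'$ has weight zero,
$$\Phi(\Pi_\lambda)=f_1^Ny$$
for some $y\in U$ of weight $N\alpha_1$.

We have $e_2v_\lambda=0$ and $e_2^Nv_\lambda^*=0$. Hence $e_2^N$ kills $\Pi_\lambda=v_\lambda\otimes v_\lambda^*$. Since $[e_2,f_1]=0$, it follows that
$$f_1^Ne_2^Ny=0.$$

In a finite-dimensional $\mathfrak{sl}_2$-module, $f^N$ is injective on the weight space $N$, and $e^N$ is injective on the weight space $-N$. The vector $e_2^Ny$ has weight $N(\alpha_1+\alpha_2)$, whose value on $\alpha_1^\vee$ is $N$. So $e_2^Ny=0$. The weight of $y$ has value $-N$ on $\alpha_2^\vee$. So $y=0$.

Therefore $\Phi(\Pi_\lambda)=0$. Since $\Pi_\lambda$ is cyclic, $\Phi=0$. ∎

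**Example.** We have $t_1(5,1)=4$ and $t_2(5,1)=0$. So in the representation $(6,q)$, the projector $\Pi_{\lambda-\alpha_1}$ is a kernel exactly when $q\le1$.
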